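\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=400pt,totalheight=630pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{On averaging in twisted group C$^*$-algebras of FC-hypercentral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of B\'edos and Omland that, for an FC-hypercentral group, simplicity of the twisted group C$^*$-algebra and uniqueness of its tracial state are each equivalent to Kleppner's condition. Both properties come from a single averaging argument, which makes no use of amenability. The argument applies to the FC-hypercenter of any group, and thereby also answers a question of these authors.
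\end{abstract}

\section{Introduction}

Groups are discrete in what follows, and no countability is assumed. Given a group $G$ and a normalized two-cocycle $\sigma\in Z^2(G,\T)$, the pair $(G,\sigma)$ is called \emph{C$^*$-simple} if the reduced twisted group C$^*$-algebra $C_r^*(G,\sigma)$ is simple. It has \emph{the unique trace property} if this algebra has only one tracial state. Either property forces \emph{Kleppner's condition} \cite{Kle}: no element other than the identity is $\sigma$-regular and has a finite conjugacy class. As in \cite{BO}, $\K$ denotes the class of groups for which, whatever the cocycle, Kleppner's condition implies both properties.

\medskip Abelian groups lie in $\K$ by work of J.~Slawny \cite{Sla}, and countable nilpotent groups by work of J.~Packer \cite{Pa}. E.~B\'edos and T.~Omland extended this to all FC-hypercentral groups \cite[Theorem~3.1]{BO}. Their proof has two parts. To get uniqueness of the trace, they treat the FC-center first, lift the trace to the full C$^*$-algebra of a central extension of $G$, and apply a lemma of Carey and Moran \cite{CM} along the upper FC-central series. To get simplicity, they use that FC-hypercentral groups have polynomial growth, hence are amenable, and invoke a theorem of G.~Murphy \cite{Mur}; alternatively, they appeal to S.~Echterhoff's theorem on prime ideals \cite{Ech}. The route through Murphy's theorem is still the one taken in recent work \cite[Section~2]{Om2}.

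\medskip Our aim is to give a simpler proof of this theorem (Theorem~\ref{main}). We show directly that every element $a$ can be brought close to the scalar $\tau(a)$, where $\tau$ is the canonical trace, by averaging its conjugates under the group unitaries. Simplicity and uniqueness of the trace then follow together. Kleppner's condition says that such averaging is possible in the $2$-norm. To pass to the operator norm, we dominate $y^*y$ by an element that is supported one step lower in the FC-central series and has trace a fixed multiple of $\|y\|_2^2$. This element is averaged by induction, and the Schwarz inequality does the rest. The proof needs no amenability, growth estimates or central extensions, and the FC-center requires no separate treatment. Beyond basic facts on C$^*$-algebras, it uses only that a closed convex set in a Hilbert space has a unique point of least norm.

\medskip The induction along the FC-central series is taken from \cite{BO}, which builds on \cite{Pa}, and our inductive step may be viewed as an operator norm counterpart of the way the Carey--Moran lemma is used there. Deducing simplicity and uniqueness of the trace from averaging is the method of R.~Powers \cite{Pow}; for the twisted setting, see \cite{BK}. Lemma~\ref{two-norm} is Kleppner's computation combined with the least norm argument of Alaoglu and Birkhoff \cite{AB}. Using the Schwarz inequality to reduce the averaging of $y$ to that of $y^*y$ is a known device, found for instance in \cite{KLW}. We also mention that a generalized Powers property, with operator coefficients, is obtained in \cite{AKN} for simple crossed products by countable FC-hypercentral groups. That work follows \cite{GU} and relies on injective envelopes.

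\medskip In the last section we note that the same argument answers \cite[Question~4.4]{BO}. Together with results of Bryder and Kennedy \cite{BK}, this shows that a group lies in $\K$ whenever its quotient by the FC-hypercenter is C$^*$-simple, which confirms a conjecture made in \cite{BO}.

\section{Preliminaries}

\subsection{On twisted group \texorpdfstring{C$^*$}{C*}-algebras}

Fix a group $G$ with identity $e$, and $\sigma\in Z^2(G,\T)$. The algebra $A=C_r^*(G,\sigma)$ is generated by the unitaries $u_g$ on $\ell^2(G)$ given by $u_g\delta_h=\sigma(g,h)\delta_{gh}$. They satisfy $u_e=1$ and $u_gu_h=\sigma(g,h)u_{gh}$. For $S\subset G$, we write $\C[S]$ for the linear span of $\{u_g\mid g\in S\}$.

The vector $\delta_e$ defines a faithful tracial state $\tau$ on $A$, with $\tau(u_g)=0$ for $g\neq e$. Set $\|a\|_2=\tau(a^*a)^{1/2}$. The completion $L^2(A,\tau)$ of $A$ in this norm has the $u_g$ as an orthonormal basis.

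The formula $\gamma_g(a)=u_gau_g^*$ defines an action $\gamma$ of $G$ on $A$, and
\begin{equation}\label{conj}
\gamma_g(u_h)=\sigma(g,h)\,\overline{\sigma(ghg^{-1},g)}\;u_{ghg^{-1}}\,.
\end{equation}
An element $h$ is \emph{$\sigma$-regular} if $\sigma(g,h)=\sigma(h,g)$ whenever $gh=hg$. By \eqref{conj}, this means that $\gamma_g(u_h)=u_h$ for all $g$ in the centralizer of $h$.

\subsection{On averages}

By an \emph{average} we mean a map $\Phi=\sum_{i=1}^n t_i\gamma_{g_i}$ on $A$, where $g_i\in G$, $t_i\geq0$ and $\sum_i t_i=1$. Averages are unital, positive, contractive and $\tau$-preserving, and a composition of averages is an average.

For $t_i$ as above, $a_i\in A$ and $a=\sum_i t_ia_i$, we have
\[
\sum_i t_i\,a_i^*a_i-a^*a=\sum_i t_i\,(a_i-a)^*(a_i-a)\geq0\,.
\]
Taking $a_i=\gamma_{g_i}(y)$, or taking equal weights, we get two forms of the Schwarz inequality:
\begin{equation}\label{schwarz}
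\Phi(y)^*\Phi(y)\leq\Phi(y^*y)\,,\qquad
\Big(\sum_{j=1}^k y_j\Big)^*\Big(\sum_{j=1}^k y_j\Big)\leq k\sum_{j=1}^k y_j^*y_j\,.
\end{equation}

\subsection{On FC-hypercentral groups}

The \emph{upper FC-central series} of $G$ is the increasing family of normal subgroups $F_\alpha$, indexed by the ordinals, that is obtained as follows. Start with $F_0=\{e\}$, let $F_{\alpha+1}$ consist of those $h$ for which $hF_\alpha$ has finitely many conjugates in $G/F_\alpha$, and take unions at limit ordinals. The terminal member of the series is the \emph{FC-hypercenter} $FCH(G)$, and $G$ is \emph{FC-hypercentral} if $FCH(G)=G$. We let $A_{FCH}$ be the norm closure of $\C[FCH(G)]$, a $\gamma$-invariant C$^*$-subalgebra of $A$.

As recalled in \cite{BO}, the full and reduced twisted group C$^*$-algebras of an FC-hypercentral group coincide, so Theorem~\ref{main} may be read for either. This fact plays no role below.

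\section{On \texorpdfstring{C$^*$}{C*}-simplicity and the unique trace property}

\begin{theorem}[B\'edos--Omland]\label{main}
For an FC-hypercentral group $G$ and any $\sigma\in Z^2(G,\T)$, the following are equivalent:
\begin{itemize}\itemsep0pt
\item[(i)] Kleppner's condition holds for $(G,\sigma)$;
\item[(ii)] $C_r^*(G,\sigma)$ is simple;
\item[(iii)] $\tau$ is the only tracial state on $C_r^*(G,\sigma)$.
\end{itemize}
\end{theorem}

In the next three statements, the group $G$ is arbitrary.

\begin{lemma}\label{two-norm}
Assume Kleppner's condition. If $x\in A$ and $\tau(x)=0$, then $\inf_\Phi\|\Phi(x)\|_2=0$, where $\Phi$ runs over all averages.
\end{lemma}

\begin{proof}
Let $\xi=\sum_h c_hu_h$ be the unique point of least norm in the closure of the convex set $\{\Phi(x)\}_\Phi$ in $L^2(A,\tau)$. Each $\gamma_g$ extends to a unitary on $L^2(A,\tau)$ that preserves this set, and therefore fixes $\xi$. By \eqref{conj},
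\[
c_{ghg^{-1}}=\sigma(g,h)\,\overline{\sigma(ghg^{-1},g)}\;c_h\quad\text{for all } g,h\in G\,.
\]
Suppose $c_h\neq0$. Since the coefficients are square summable, the conjugacy class of $h$ is finite. Taking $g$ in the centralizer of $h$, we see that $h$ is $\sigma$-regular. Hence $h=e$. But $c_e=0$, because $\tau(\Phi(x))=0$ for all $\Phi$. Thus $\xi=0$.
\end{proof}

\begin{proposition}\label{average}
Assume Kleppner's condition. For all $x\in A_{FCH}$ and $\varepsilon>0$, there is an average $\Phi$ such that $\|\Phi(x)-\tau(x)1\|<\varepsilon$.
\end{proposition}

\begin{proof}
As averages are contractive, it is enough to prove this for $x\in\C[F_\alpha]$, which we do by induction on $\alpha$. The case $\alpha=0$ is trivial. So is the case of a limit ordinal, since $x$ is a finite sum.

Assume the claim for $\C[F_\alpha]$, and let $x\in\C[F_{\alpha+1}]$. Subtracting a scalar, we may suppose that $\tau(x)=0$. By the definition of $F_{\alpha+1}$, the conjugates of the finitely many group elements occurring in $x$ are contained in finitely many distinct cosets $S_1,\dots,S_k$ of $F_\alpha$. Hence $\Phi(x)\in\C[S_1\cup\dots\cup S_k]$ for \emph{every} average $\Phi$.

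With $k$ thus fixed, use Lemma~\ref{two-norm} to choose $\Phi$ so that $y=\Phi(x)$ satisfies $k\|y\|_2^2<\varepsilon^2$. Write $y=y_1+\dots+y_k$ with $y_j\in\C[S_j]$, and set
\[
z=k\sum_{j=1}^k y_j^*y_j\,.
\]
Then $z\in\C[F_\alpha]$, because $g^{-1}h\in F_\alpha$ whenever $g,h\in S_j$. Moreover, the $y_j$ are mutually orthogonal, so $\tau(z)=k\|y\|_2^2<\varepsilon^2$. The induction hypothesis therefore provides an average $\Psi$ with $\|\Psi(z)\|<\varepsilon^2$. By \eqref{schwarz},
\[
\Psi(y)^*\Psi(y)\leq\Psi(y^*y)\leq\Psi(z)\,.
\]
Hence $\|(\Psi\circ\Phi)(x)\|=\|\Psi(y)\|<\varepsilon$.
\end{proof}

\begin{corollary}\label{minimal}
Assume Kleppner's condition. Then the only $\gamma$-invariant closed ideals of $A_{FCH}$ are $\{0\}$ and $A_{FCH}$, and its only $\gamma$-invariant state is the restriction of $\tau$.
\end{corollary}

\begin{proof}
If an invariant closed ideal contains some $a\neq0$, then it contains every $\Phi(a^*a)$. By Proposition~\ref{average}, it contains the nonzero scalar $\tau(a^*a)1$. If $\varphi$ is an invariant state and $x\in A_{FCH}$, then $\varphi(x)=\varphi(\Phi(x))$ for every $\Phi$, so the same proposition gives $\varphi(x)=\tau(x)$.
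\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Here $A_{FCH}=A$. All ideals and tracial states of $A$ are $\gamma$-invariant, so (i) implies (ii) and (iii) by Corollary~\ref{minimal}.

The converse is standard and valid for every group (cf.\ \cite{Kle,Om}); we include the argument. Suppose that $h\neq e$ is $\sigma$-regular and that its centralizer $C$ has finite index. Then $w=\sum_{gC\in G/C}\gamma_g(u_h)$ is well defined and fixed by $\gamma$, hence central. Its terms are unimodular multiples of distinct unitaries $u_s$ with $s\neq e$, so $w\neq0$ and $\tau(w)=0$. Taking the real or the imaginary part of $w$ and rescaling, we obtain a central self-adjoint element $b$ with $\|b\|=1$ and $\tau(b)=0$. As $b$ is not a scalar, $A$ is not simple. Moreover, $a\mapsto\tau((1+b)a)$ is a tracial state that differs from $\tau$, since its value at $b$ is $\tau(b^2)>0$.
\end{proof}

\section{On groups with a \texorpdfstring{C$^*$}{C*}-simple ICC quotient}

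Let $G$ be any group and put $H=FCH(G)$. A group is called C$^*$-simple if it is so for the trivial cocycle.

\begin{theorem}\label{larger}
If $G/H$ is C$^*$-simple, then $G$ belongs to $\K$.
\end{theorem}

Choose a section $n\colon G/H\to G$ with $n(H)=e$, and let $\beta_q$ be the restriction of $\gamma_{n(q)}$ to $A_{FCH}$. Question~4.4 in \cite{BO} asks whether Kleppner's condition implies that $A_{FCH}$ has no $\beta$-invariant closed ideals other than $\{0\}$ and itself. For $h\in H$, the automorphism $\gamma_h$ is inner on $A_{FCH}$. Hence $\beta$-invariance and $\gamma$-invariance are the same thing for ideals, and also for tracial states. By Corollary~\ref{minimal}, the answer to the question is yes.

\begin{proof}[Proof of Theorem~\ref{larger}]
Being C$^*$-simple, $G/H$ also has the unique trace property \cite{BKKO}. We may therefore use the following two results of Bryder and Kennedy \cite[Corollaries~1.2 and~1.4]{BK}, in the form stated in \cite[Proposition~3.1]{BO2}:
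\begin{itemize}\itemsep0pt
\item[a)] $(G,\sigma)$ is C$^*$-simple if and only if $\{0\}$ is the only proper $\beta$-invariant closed ideal of $A_{FCH}$;
\item[b)] $(G,\sigma)$ has the unique trace property if and only if the restriction of $\tau$ is the only $\beta$-invariant tracial state on $A_{FCH}$.
\end{itemize}
Under Kleppner's condition, both criteria are met by Corollary~\ref{minimal}.
\end{proof}

The unique trace half of Theorem~\ref{larger} is already in \cite{BO2}. The simplicity half was conjectured in \cite[Section~4]{BO} for the case where $G/H$ is a PH group \cite{Pro} or has property $(P_{\rm com})$ \cite{BCH}. Such groups are C$^*$-simple, so the conjecture follows. We are not aware of an earlier proof of it.

\end{document}
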